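\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PV}{\mathrm{PV}\!}

\begin{document}
\title{The noise dimension of a fractal repeller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak noise expansion for escape from a chaotic repeller is divergent.
Its late terms have been fitted numerically to a sum of factorials
$(m+\alpha+ij\beta)!$, but this form has not been derived, and the ``noise
dimension'' $\alpha$ has not been identified. We prove the form for the maps
$f(x)=c-(c+1)|x|^k$ with Gaussian noise, for all $c>1$ and $k\geq2$, and give
formulas for all its parameters. In particular $\alpha=-1/2-1/k-D_{-\infty}$,
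where $D_{-\infty}$ is the largest R\'enyi dimension of the repeller. We also
obtain the exponentially small difference between the true leading eigenvalue
and its optimally truncated series. It carries the same log-periodic factor as
the late terms, multiplied by $\pi\cot(\pi/k)$.
\end{abstract}

\begin{quote}
Keywords: Asymptotic expansions, complex dimensions, escape rates, late terms,
noisy maps, repellers, transfer operators.
\end{quote}

\section{Introduction}
Trajectories leave the neighbourhood of a chaotic repeller at the rate
$-\ln\nu$, where $\nu$ is the leading eigenvalue of an evolution operator.
With noise of strength $\sigma$ this eigenvalue has an expansion
$\nu(\sigma)\sim\sum\nu_{2m}\sigma^{2m}$, whose coefficients can be computed
from periodic orbits~\cite{CDMV,CSPVD}. How much the series says about
$\nu(\sigma)$ depends on its late terms.

Dettmann~\cite{D} computed the coefficients up to $m=32$ for one quartic map.
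Guided by the electrostatics of Cantor sets~\cite{DF}, he fitted them to
\begin{equation}\label{e:form}
\nu_{2m}\sim\sigma_0^{-2m}\sum_{j\in\mathbb Z}c_j\,(m+\alpha+ij\beta)!
\end{equation}
He proposed that $\sigma_0^2$ is the action of the most probable path from the
critical point to the repeller, and that $\beta$ is set by the multiplier of
the fixed point where this path ends. The exponent $\alpha$ and the amplitudes
$c_j$ were left to the fit, with $\alpha=-1-D_\infty$ as a tentative
suggestion. He also observed an exponentially small correction to the resummed
series, and posed the problem of calculating it from a fractal family of
paths. Dettmann and Howard~\cite{DH} repeated the fit for maps of varying
height and order. Their values of $\alpha$ oscillate with the height, and they
judged a simple relation to any R\'enyi dimension $D_q$ unlikely. We know of no
later determination of $\alpha$, and of no derivation of~(\ref{e:form}).

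Here we prove~(\ref{e:form}) for a family containing all the maps of
Refs.~\cite{D,DH}. The proposed $\sigma_0$ and $\beta$ are correct, the $c_j$
are given by integrals over the repeller, and
\begin{equation}\label{e:alpha}
\alpha=-\frac12-\frac1k-D_{-\infty},
\end{equation}
where $k$ is the order of the critical point. The three terms come from the
moments of the Gaussian, the singularity of the density at the critical value,
and the mass near the edge of the repeller. We also calculate the exponentially
small correction. The proof cuts the evolution operator off at a Laplace
variable $p$, differentiates the eigenvalue with respect to $p$, and applies
Cauchy's formula on a circle of radius proportional to $1/p$.

Several other works bear on the problem. Late terms of the traces of a fixed
power of the operator were found by steepest descent in
Refs.~\cite{SPVV,PVVSD}; the eigenvalue involves all powers. Most probable paths
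for noisy maps are treated in Refs.~\cite{GHT,DG}, and Reimann~\cite{R} showed
the importance of the order of the maximum for escape near a crisis. A factor
periodic in $\ln\sigma$ arises in a similar way in escape across an unstable
limit cycle~\cite{MS}. Our integral for the coefficients plays the part of the
dispersion relation of Bender and Wu~\cite{BW}. The ideas of making a
perturbation series converge by a cutoff~\cite{PO} and of differentiating with
respect to a cutoff~\cite{P} are borrowed from field theory.

Section 2 sets up the operators and defines the quantities in our formulas.
Section 3 states and proves the results and compares them with the published
fits. Section 4 lists what remains open.

\section{Preliminaries}
\subsection{Evolution operators}
We begin with the maps and the spectral facts that we need. Fix real numbers
$k\geq2$ and $c>1$, and put
\[
f(x)=c-a|x|^k,\qquad a=c+1,\qquad b=c-1,\qquad\Lambda=ka>4 .
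\]
The points which never escape form a Cantor set $J\subset[-1,1]$. Its left end
is a fixed point with multiplier $\Lambda$. For even $k$, the coordinate
$(x+1)/2$ gives the maps of Ref.~\cite{DH}, and Ref.~\cite{D} has $k=4$,
$c=3/2$. This change of coordinate halves $\sigma$ and $\sigma_0$ and does not
affect $\alpha$, $\beta$ or $c_j$. Throughout, $C$ and $\delta$ are positive
constants which may change from line to line.

With additive Gaussian noise of variance $\epsilon=\sigma^2$, densities evolve
under
\[
\cL\phi(y)=\int\frac{e^{-(y-f(x))^2/2\epsilon}}{\sqrt{2\pi\epsilon}}\,
\phi(x)\,dx .
\]
This is the convolution of a Gaussian with $1_{y<c}L\phi$, where
\[
L\phi(y)=w(y)\,[\phi(g(y))+\phi(-g(y))],\qquad
g(y)=\Big(\frac{c-y}{a}\Big)^{1/k},\qquad w=-g' .
\]
Since $w$ is locally integrable and vanishes at $-\infty$, $\cL$ is a compact
positive operator on $C_0(\mathbb R)$. Its spectral radius is $\nu(\sigma)$.

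For complex $y$ we take the principal branch of $g$. Let $\gamma(y)=g(-y)$. On
$(-c,\infty)$ this function is increasing and concave, with $\gamma(1)=1$ and
$\gamma'(1)=1/\Lambda$, and we have $|g(y)|\leq\gamma(|y|)$. Put
\[
r=1+b/4,\qquad I=[-r,r].
\]
As $\gamma(c)\leq1+b/\Lambda<r$, we can fix $R>R_1>c$ with $\gamma(R)<r$. Let
$\cB$ be the space of functions analytic in $|x|<r$ and continuous on the
closed disc, with the supremum norm. For $\phi\in\cB$ the function $L\phi$ is
analytic in the disc $|y|<R$ cut along $[c,R)$, so $L$ is compact on $\cB$. The
jump across the cut is
\begin{equation}\label{e:jump}
\begin{split}
D\phi(s)&=\frac{L\phi(s+i0)-L\phi(s-i0)}{2\pi i}\\
&=\frac{\sin(\pi/k)}{\pi}(s-c)^{1/k-1}
\Big[\frac{2\phi(0)}{ka^{1/k}}+O\big(\|\phi\|(s-c)^{1/k}\big)\Big].
\end{split}
\end{equation}

The branches $\pm g$ map the disc $|x|\leq r$ into its interior, so they
uniformly contract its hyperbolic metric, and the Ruelle--Perron--Frobenius
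theorem~\cite{PP} applies. It states that on H\"older functions on $J$ the
operator $L$ has a simple eigenvalue $\nu_0>0$ with a positive eigenfunction,
that the rest of the spectrum lies in a smaller disc, and that there is a
probability measure $\mu$ on $J$ with $\mu(L\phi)=\nu_0\mu(\phi)$. A cylinder
interval of level $n$ has $\mu$-measure comparable to $\nu_0^{-n}$ times its
length.

Restriction from $\cB$ to $J$ is injective and $\mu$ is a left eigenvector on
$\cB$. Hence $\nu_0$ is also a simple, dominant eigenvalue on $\cB$. We
normalise its eigenfunction by $\mu(\rho_0)=1$. It is positive on all of $I$,
because high preimages of points of $I$ lie close to $J$. Write
\[
a_0=\frac{2\rho_0(0)}{ka^{1/k}},\qquad a_1=\frac{a_0}{\Gamma(1-1/k)} .
\]

By analytic perturbation theory~\cite{K}, every operator $A$ close to $L$ on
$\cB$ has a simple dominant eigenvalue $\nu[A]$, with right and left
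eigenvectors normalised by $\mu(\rho[A])=\ell[A](\rho[A])=1$. All three are
analytic in $A$, and $d\nu=\ell(dA\,\rho)$. The coefficients $\nu_{2m}$ are
those of $\epsilon^m$ when the formal series $e^{\epsilon\partial^2/2}L$ is
substituted for $A$. That they give the asymptotic expansion of $\nu(\sigma)$
follows from the two theorems below.

\subsection{The most probable return path}
We next construct the path that was found numerically in Ref.~\cite{D}. For
nonnegative arguments let
\[
T_n(\eta,z)=\gamma(\eta_1+\gamma(\eta_2+\cdots+\gamma(\eta_n+z)\cdots)),
\qquad T(\eta)=\lim_{n\to\infty}T_n(\eta,1).
\]
These functions are increasing and concave, and
$0<\partial T/\partial\eta_i\leq\Lambda^{-i}$. The nonnegative sequences with
$\xi_0+T(\xi_1,\xi_2,\ldots)\geq c$ therefore form a closed convex subset of
$\ell^2$. Let $(\xi_i)$ be its unique element of least norm, and put
\[
S=\frac12\sum_{i\geq0}\xi_i^2,\qquad\Sigma=\sum_{i\geq1}\xi_i^2,\qquad
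x_n=T(\xi_{n+1},\xi_{n+2},\ldots),\qquad y_n=x_n+\xi_n .
\]
The constraint and the Lagrange conditions give
\begin{equation}\label{e:path}
y_0=c,\qquad x_{n-1}=\gamma(y_n),\qquad\xi_n=\gamma'(y_n)\,\xi_{n-1}>0 .
\end{equation}
Thus $0,x_0,-x_1,-x_2,\ldots$ is a path of the noisy map with kicks of size
$\xi_n$ and action $S$.

Since $y_n>1$ we have $\xi_n\leq\xi_{n-1}/\Lambda$, so $y_n-1=O(\Lambda^{-n})$
and $\Lambda^n\xi_n$ tends to a positive limit. From
$b=\xi_0+x_0-1\leq\sum_{i\geq0}\Lambda^{-i}\xi_i$ we obtain
\begin{equation}\label{e:xi0}
15b/16\leq\xi_0<b .
\end{equation}
The concave function $T_n$ lies below its tangent plane at
$(\xi_1,\ldots,\xi_n,x_n)$. By~(\ref{e:path}) this reads
\begin{equation}\label{e:tangent}
\xi_0T_n(\eta,z)\leq\xi_0x_0+\sum_{i=1}^n\xi_i(\eta_i-\xi_i)+\xi_n(z-x_n).
\end{equation}
The same argument applied to the tail of the path, with $T(0)=1$, gives
$\sum_{i>n}\xi_i^2\leq\xi_n(x_n-1)$. Hence
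\begin{equation}\label{e:K}
K_n:=\xi_nx_n-\frac12\sum_{i>n}\xi_i^2\geq\xi_n .
\end{equation}
We write $K=K_0$ and note that $K+\xi_0^2/2=\xi_0c-S$.

Fluctuations about the path are described by the forms
\[
W_j(v)=\sum_{i\geq j}\xi_iv_i,\qquad
Q(v)=\sum_{j\geq1}\xi_{j-1}|\gamma''(y_j)|\,\frac{W_j(v)^2}{\xi_j^2},
\]
whose coefficients are absolutely summable. We abbreviate $W_1$ to $W$, and
write $\xi$ for $(\xi_1,\xi_2,\ldots)$. Small complex changes $v_1,\ldots,v_n$
of the kicks move $y_j$ by $W_j(v)/\xi_j+O(\max|v_i|^2)$, because $\gamma$
contracts. Adding the Taylor expansions of $\xi_{j-1}\gamma$ at the points
$y_j$ gives, uniformly in $n$,
\begin{equation}\label{e:taylor}
\xi_0T_n(\xi+v,x_n)=\xi_0x_0+W(v)-\tfrac12Q(v)+O(\max|v_i|^3).
\end{equation}
Let $V=(V_1,V_2,\ldots)$ be independent standard normal variables, and define
\[
\chi(u)=\E\,e^{iuW(V)-Q(V)/2},\qquad
G=\E\,e^{-W(V)^2/2\xi_0^2-Q(V)/2}>0 .
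\]
The function $\chi_0(u)=e^{-\xi_0^2u^2/2}\chi(u)$ is even, and
\begin{equation}\label{e:G}
\int\chi_0(u)\,du=\sqrt{2\pi}\,G/\xi_0 .
\end{equation}

\subsection{The edge of the repeller}\label{s:edge}
The fractal enters through the scaling of $\mu$ at $\pm1$. Put
\[
d=\frac{\ln(\Lambda\nu_0)}{\ln\Lambda},\qquad\beta=\frac{2\pi}{\ln\Lambda}.
\]
Since $\nu_0=2\mu(w)$, and $w$ increases from $w(-1)=1/\Lambda$ to
$w(1)\leq a/(b\Lambda)$,
\begin{equation}\label{e:dbound}
2\leq\Lambda\nu_0\leq2a/b .
\end{equation}
The cylinders of level $n$ have total length comparable to $\nu_0^n$, so
$\nu_0\leq1$ and $0<d\leq1$. Each has length $l\geq\Lambda^{-n}$, since
$|f'|\leq\Lambda$ on $[-1,1]$. Its measure is comparable to
$\Lambda^{n(1-d)}l\geq l^d$, with equality up to constants at the two ends of
$J$. So $d$ is the largest local dimension of $\mu$, and of the natural measure
$\rho_0\mu$; that is, $d=D_{-\infty}$.

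Koenigs' linearisation of $\gamma$ at its attracting fixed point shows that
\[
U(x)=\lim_{n\to\infty}\Lambda^{2n}\,\frac{\xi_n}{\xi_0}\,[1-\gamma^n(-x)]
\]
converges uniformly on a complex neighbourhood of $[0,1]$, with $U>0$ and
$U'>0$ on $[0,1]$. Here $\gamma^n$ is the $n$th iterate. With
$J_+=J\cap[0,1]$, define
\begin{equation}\label{e:Psi}
\Psi(p)=\sum_{n\in\mathbb Z}(p\Lambda^{-n})^d
\int_{J_+}U'(x)\,e^{-p\Lambda^{-n}U(x)}\,d\mu(x).
\end{equation}
This function is continuous and positive, and $\Psi(\Lambda p)=\Psi(p)$.
Unfolding the sum in the integral for its Fourier coefficients gives
\begin{equation}\label{e:fourier}
\Psi(p)=\sum_{j\in\mathbb Z}\Psi_j\,p^{ij\beta},\qquad
\Psi_j=\frac{\Gamma(d-ij\beta)}{\ln\Lambda}
\int_{J_+}U'\,U^{-d+ij\beta}\,d\mu .
\end{equation}
Infinitely many $\Psi_j$ are nonzero. Otherwise the image of the measure
$U'U^{-d}\mu$ on $J_+$ under $x\mapsto U(x)^{i\beta}$ would have a trigonometric
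polynomial as its density on the circle. This is impossible, because its
support is nowhere dense.

\section{Results}
\subsection{The late terms and the remainder}
Let $\alpha=-1/2-1/k-d$, as in~(\ref{e:alpha}), and
\begin{equation}\label{e:Phi}
\Phi(z)=\frac{a_1G}{\sqrt{2\pi S}}\Big(\frac S{\xi_0}\Big)^{d+1/k}
\Psi\Big(\frac{\xi_0z}{S}\Big)=\sum_{j\in\mathbb Z}c_j\,z^{ij\beta}.
\end{equation}
By~(\ref{e:fourier}) we have $c_0>0$ and
\begin{equation}\label{e:ratio}
|c_j|/c_0\leq|\Gamma(d+ij\beta)|/\Gamma(d),
\end{equation}
so the amplitudes decay exponentially in $|j|$.

\begin{theorem}\label{t:late}
For all $c>1$ and $k\geq2$, as $m\to\infty$,
\[
\nu_{2m}=S^{-m}\,(m+\alpha)!\,[\Phi(m)+o(1)].
\]
\end{theorem}

The ratio $(m+\alpha+ij\beta)!/(m+\alpha)!$ has modulus at most one and is
asymptotic to $m^{ij\beta}$. The theorem is therefore equivalent
to~(\ref{e:form}) with $\sigma_0^2=S$. As $\Phi$ is positive and not constant,
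the late terms are positive and the oscillation is always present.

\begin{theorem}\label{t:rem}
For all $c>1$ and $k\geq2$, if $\sigma\to0$ and $m=S/\sigma^2+O(1)$, then
\[
\nu(\sigma)-\sum_{n<m}\nu_{2n}\sigma^{2n}
=\Big(\frac S{\sigma^2}\Big)^{1+\alpha}e^{-S/\sigma^2}
\Big[\pi\cot\frac\pi k\;\Phi\Big(\frac S{\sigma^2}\Big)+o(1)\Big].
\]
\end{theorem}

For $k>2$ the remainder is positive, and exceeds the least term of the series
by a factor of order $1/\sigma$. For a quadratic maximum its leading
coefficient vanishes.

\subsection{An exact integral for the coefficients}
Let $\cC$ be the boundary of the disc $|s|<R$ cut along $[c,R)$, and put
$\omega=|s|/s$ on $\cC$. Cauchy's formula for $L\phi$ contains the kernel
$(s-x)^{-1}=\omega\int_0^\infty e^{-q|s|+\omega qx}dq$. We cut this integral off
at $q=p$ and apply $e^{\epsilon\partial^2/2}$, obtaining
\begin{equation}\label{e:A}
A(\epsilon,p)\phi(x)=\frac1{2\pi i}\oint_\cC L\phi(s)\,\omega
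\int_0^pe^{-q|s|+\omega qx+\epsilon\omega^2q^2/2}\,dq\,ds .
\end{equation}
This operator on $\cB$ is entire in $\epsilon$. Since $|s|-|x|\geq3b/4$, each of
its Taylor coefficients converges in norm to that of
$e^{\epsilon\partial^2/2}L$ as $p\to\infty$.

We shall use it on the circle $|\epsilon|=h$, where from now on
\[
h=\xi_0/p .
\]
There it is close to an operator with bounded noise in a complex direction. Let
$\eta$ be normal with mean zero and variance $h$. Put $t=b/\sqrt2$, so that
$r+t<c$, and for $\zeta=e^{i\theta/2}$, $|\theta|\leq\pi$, define
\[
M\phi(x)=\E\,[\,L\phi(x-\zeta\eta);\ |\eta|\leq t\,].
\]

\begin{lemma}\label{l:cut}
For large $p$ we have $\|A(\epsilon,p)-L\|\leq C/p$ when $|\epsilon|\leq b/p$,
and
\[
\|A(he^{i\theta},p)-M\|\leq Ce^{-(b/4+\delta)p}.
\]
\end{lemma}

\begin{proof}
For $q\leq p$ and $|\epsilon|\leq b/p$ we have
$e^{|\epsilon|q^2/2}-1\leq|\epsilon|q^2e^{bq/2}$. So
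$\|A-L\|\leq C|\epsilon|\int_0^pq^2e^{-bq/4}dq+Ce^{-3bp/4}$.

The operator $M$ is given by~(\ref{e:A}) with upper limit $\infty$, and with
$\E[e^{-\omega q\zeta\eta};|\eta|\leq t]$ in place of
$e^{\epsilon\omega^2q^2/2}=\E e^{-\omega q\zeta\eta}$. The norm of the
difference is at most a constant times
\[
\E\Big[\int_0^pe^{q(|\eta|-3b/4)}dq;\,|\eta|>t\Big]
+\E\Big[\int_p^\infty e^{q(|\eta|-3b/4)}dq;\,|\eta|\leq t\Big].
\]
As $t<3b/4$, this is at most
\[
Cp\,\big[\mathbb P(|\eta|>t)+\E e^{p(|\eta|-3b/4)}\big]
\leq Cp\,\big[e^{-pb^2/4\xi_0}+e^{-p(3b/4-\xi_0/2)}\big].
\]
Both rates exceed $b/4$ because $\xi_0<b$.
\end{proof}

Let $e_P(x)=e^{Px}$. For $p\geq p_0$, with $p_0$ large and fixed, first order
perturbation theory gives
\begin{equation}\label{e:B}
B(\epsilon,p):=\frac{\partial}{\partial p}\nu[A(\epsilon,p)]
=\frac1{2\pi i}\oint_\cC L\rho(s)\,\omega\,
e^{-p|s|+\epsilon\omega^2p^2/2}\,\ell(e_{\omega p})\,ds,
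\end{equation}
where $\rho$ and $\ell$ are the eigenvectors of $A(\epsilon,p)$. This is
analytic in $|\epsilon|<b/p$. The coefficient of $\epsilon^m$ in
$\nu[A(\epsilon,p)]$ is $O(C^m)$ at $p=p_0$, and tends to $\nu_{2m}$ as
$p\to\infty$. Cauchy's formula for its derivative in $p$ yields
\begin{equation}\label{e:exact}
\nu_{2m}=O(C^m)+\int_{p_0}^\infty dp\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,
\frac{B(z,p)}{z^m},\qquad z=he^{i\theta}.
\end{equation}

\subsection{Exponential moments of the left eigenvector}
The factor $\ell(e_{\omega p})$ in~(\ref{e:B}) contains the sum over the fractal
family of return paths. We evaluate it by sorting the paths according to the
time they spend near the fixed point $-1$.

\begin{lemma}\label{l:mom}
Let $z=he^{i\theta}$ and $\ell=\ell[A(z,p)]$. The following hold as
$p\to\infty$.
\begin{enumerate}
\item[(i)] $|\ell(e_P)|\leq e^{(K+o(1))/h}$, uniformly for $|P|=p$ and
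$|\theta|\leq\pi$.
\item[(ii)] $|\ell(e_p)|\leq Cp^{-d}e^{K/h}$ for $|\theta|\leq2\pi/3$.
\item[(iii)] If $\theta=\sqrt h\,\vartheta$ and $P=p(1+i\sqrt h\,u)$, then
uniformly for bounded real $u$ and $\vartheta$,
\[
\ell(e_P)=p^{-d}e^{Px_0-\Sigma/2z}\,[\Psi(p)\chi(u+\vartheta)+o(1)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $|P|\leq p+O(1)$, and in (iii) the modulus of
$e^{Px_0-\Sigma/2z}$ is comparable to $e^{K/h}$. Since $K/h\geq p$
by~(\ref{e:K}),
\begin{equation}\label{e:swap}
e^{-(b/4+\delta)p}\,\|e_P\|\leq Ce^{K/h-\delta p}.
\end{equation}
By Lemma~\ref{l:cut} we may therefore take $\ell=\ell[M]=\mu+O(h)$. Within this
proof write $\nu=\nu[M]=\nu_0+O(h)$.

\smallskip\noindent\emph{The sum over paths.}
Split $M=M_++M_-$ according to the branch $\pm g$, and put
$\ell^+=\nu^{-1}\ell\circ M_+$. Iterating $\ell=\ell^++\nu^{-1}\ell\circ M_-$
gives
\begin{equation}\label{e:sum}
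\ell(e_P)=\sum_{n\geq1}\nu^{-n}\ell^+(F_n),\qquad F_n=M_-^{n-1}Me_P,
\end{equation}
provided that $\nu^{-n}\|F_n\|\to0$. With independent copies $\eta_i$ of $\eta$,
\begin{equation}\label{e:F}
F_n(x)=\E\Big[(e^{PX_0}+e^{-PX_0})\prod_{i=1}^n\gamma'(Y_i);\
\max|\eta_i|\leq t\Big],
\end{equation}
where $X_n=-x$, $Y_i=X_i+\zeta\eta_i$ and $X_{i-1}=\gamma(Y_i)$. All the $Y_i$
lie in the disc $|y|\leq r+t$.

For $\mathrm{Re}\,v>0$, integration along the segment from $1$ to $v$ gives
\[
|v^{1/k}-1|\leq|v-1|\int_0^1k^{-1}(1-s)^{1/k-1}ds=|v-1| .
\]
Hence $|\gamma(y)-1|\leq|y-1|/2$ on that disc, and
$\sum|Y_i-1|\leq C+2\sum|\eta_i|$. Also
$|\gamma'(y)|\leq\Lambda^{-1}e^{C|y-1|}$ there, so
\begin{equation}\label{e:weights}
\prod_{i=1}^n|\gamma'(Y_i)|\leq C\Lambda^{-n}Z_1,\qquad
Z_1=\exp\Big(C\sum_{i=1}^n|\eta_i|\Big).
\end{equation}
As $\E Z_1\leq e^{Cn\sqrt h}$ and $\Lambda\nu_0\geq2$, this
justifies~(\ref{e:sum}).

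The function $M_+F$ involves only the values of $F$ on
$\Omega=g(\{|y|<c\})$. It differs in norm from $w\,F\circ g$ by
$O(\sqrt h)\sup_\Omega|F|$, so
\begin{equation}\label{e:ellplus}
\ell^+(F)=\int_{J_+}F\,d\mu+O(\sqrt h)\sup_\Omega|F| .
\end{equation}

\smallskip\noindent\emph{Upper bounds.}
Let $x\in\Omega$, so that $|x|<r$ and $|\arg x|<\pi/4$. Put
$\hat\eta_i=\max(\eta_i,0)$ if $|\theta|\leq2\pi/3$, and
$\hat\eta_i=|\eta_i|$ otherwise. We have $|c-v|\leq c$ whenever $|v|\leq c$ and
$|\arg v|\leq\pi/3$. Apply this to $v=x$, and in the first case also to
$v=\zeta|\eta_i|$ and $v=x+\zeta|\eta_n|$. It gives
\[
|c+Y_n|\leq c+\hat\eta_n,\qquad|c+Y_i|\leq c+\hat\eta_i+|X_i| .
\]
Therefore $|X_0|\leq T_n(\hat\eta,0)$.

Now shift the Gaussian variables onto the most probable path. That is, set
$\eta_i=\xi_i+\sqrt h\,V_i$ and insert the density
\begin{equation}\label{e:shift}
\exp\Big[-\sum_{i=1}^n\Big(\frac{\xi_i^2}{2h}
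+\frac{\xi_iV_i}{\sqrt h}\Big)\Big].
\end{equation}
By~(\ref{e:tangent}), (\ref{e:K}) and~(\ref{e:weights}), the new integrand
in~(\ref{e:F}) is bounded by
\begin{equation}\label{e:major}
C\Lambda^{-n}e^{(K-\xi_n)/h}Z_1Z_2,\qquad
Z_2=\exp\Big(\frac1h\sum_{i=1}^n\xi_i(\hat\eta_i-\eta_i)\Big).
\end{equation}
Every fixed moment of $Z_1$ is still at most $Ce^{Cn\sqrt h}$, because
$\sum\xi_i<\infty$. For $Z_2$ we use, for $\kappa>0$ and $0<s\leq3$,
\[
\E\,e^{s\kappa\max(-V_1-\kappa,0)}\leq
1+C\min(\kappa,1)\,e^{s(s-2)\kappa^2/2}.
\]
This follows from $e^{\max(y,0)}\leq1+e^y$ when $\kappa\geq1$, and from the mean
value theorem when $\kappa\leq1$. We multiply these bounds over
$\kappa=\xi_i/\sqrt h$, a sequence which falls by at least a factor $4$ at each
step.

If $|\theta|\leq2\pi/3$, the choice $s=3/2$ gives $\E Z_2^{3/2}\leq C$,
uniformly in $n$ and $h$. H\"older's inequality then gives
\begin{equation}\label{e:terms}
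|\nu|^{-n}\sup_\Omega|F_n|\leq
Ce^{K/h}\Lambda^{-nd}\,e^{Cn\sqrt h}\exp(-\delta p\Lambda^{-n}).
\end{equation}
Let $n_0=\lfloor\ln p/\ln\Lambda\rfloor$. For large $p$ the right side is at
most $p^{-d}e^{K/h}$ times a fixed summable function of $n-n_0$. This proves
(ii). For other $\theta$ the exponent of $Z_2$ is doubled, and we get
$\E Z_2^{s/2}\leq p^Ce^{s(s-2)\Sigma/2h}$ for $2<s\leq3$. H\"older's inequality
with $s$ arbitrarily close to $2$ proves (i).

\smallskip\noindent\emph{The limit.}
By~(\ref{e:Psi}), (\ref{e:ellplus}), (\ref{e:terms}) and dominated convergence,
(iii) follows once we show, for fixed $n-n_0$ and $x\in J_+$, that
\begin{equation}\label{e:point}
F_n(x)=\Lambda^{-n}e^{Px_0-\Sigma/2z}
\big[U'(x)e^{-p\Lambda^{-n}U(x)}\chi(u+\vartheta)+o(1)\big].
\end{equation}
For these $n$ the product $Z_1Z_2$ in~(\ref{e:major}) is bounded in $L^{5/4}$.
It is therefore enough to find the limit in probability of the normalised
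integrand. We may assume that $\max_{i\leq n}|V_i|\leq\ln p$. The restriction
$|\eta_i|\leq t$ then holds automatically, since $\xi_i\leq b/4$ for $i\geq1$.

Split the path at $n_1=\lfloor2n/3\rfloor$, where $\xi_{n_1}$ is of order
$h^{2/3}$. For $i>n_1$ we have $\eta_i=O(\sqrt h\ln p)$. The orbit of $-x$ under
$\gamma$ enters a disc about $1$ where $|\gamma'|\leq1/2$ after boundedly many
steps, so $X_i=\gamma^{n-i}(-x)+O(\sqrt h\ln p)$ for $i\geq n_1$. Thus
\[
X_{n_1}-x_{n_1}=-(1+o(1))\,[1-\gamma^{n-n_1}(-x)],
\]
which is of order $h^{1/3}$. By contraction, $Y_i=y_i+O(h^{1/3})$ for
$i\leq n_1$. This remains true as $X_{n_1}$ is moved along the segment to
$x_{n_1}$, so $\partial X_0/\partial X_{n_1}=(1+o(1))\xi_{n_1}/\xi_0$ on that
segment. The definition of $U$ now gives
\[
\prod_{i=1}^n\gamma'(Y_i)=\Lambda^{-n}[U'(x)+o(1)],\qquad
X_0=T_{n_1}(\zeta\eta,x_{n_1})-\Lambda^{-n}U(x)+o(h).
\]
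In particular the term $e^{-PX_0}$ is negligible.

Put $v=\vartheta/2$, so that $\zeta=e^{i\sqrt h\,v}$. Apply~(\ref{e:taylor}) to
the deviations $\zeta\eta_i-\xi_i=(\zeta-1)\xi_i+\zeta\sqrt h\,V_i$. Extending
the sums from $n_1$ to infinity costs $o(h)$ in probability, and we find
\[
\xi_0T_{n_1}(\zeta\eta,x_{n_1})=\xi_0x_0+(\zeta-1)\Sigma+\zeta\sqrt h\,W(V)
-\tfrac h2Q(V+iv\xi)+o(h).
\]
Multiply by $P/\xi_0=(1+i\sqrt h\,u)/h$ and add the exponent
of~(\ref{e:shift}). The total exponent of the integrand becomes
\begin{multline*}
Px_0-\frac\Sigma{2z}-p\Lambda^{-n}U(x)\\
+i(u+v)W(V+iv\xi)-\tfrac12Q(V+iv\xi)-\tfrac12v^2\Sigma+o(1).
\end{multline*}
For $F=e^{i(u+v)W-Q/2}$ and real $s$, a Gaussian shift gives
\[
\E F(V+s\xi)=\E\big[F(V)\,e^{sW(V)-s^2\Sigma/2}\big].
\]
Both sides are entire in $s$. At $s=iv$ we obtain
$e^{-v^2\Sigma/2}\E F(V+iv\xi)=\chi(u+2v)$, which proves~(\ref{e:point}).
\end{proof}

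\subsection{Evaluating the late terms}\label{s:late}
We now prove Theorem~\ref{t:late}. Insert Lemma~\ref{l:mom} into~(\ref{e:B}) at
the point $z=he^{i\theta}$, and recall that $K+\xi_0^2/2=\xi_0c-S$. By (i), the
circle $|s|=R$ contributes $O(e^{-(S+\delta)/h})$. On the cut $\omega=1$, and
(\ref{e:jump}) with $\rho=\rho_0+O(h)$ gives
\[
\int_c^RD\rho(s)\,e^{-ps}ds=(a_1+o(1))\,p^{-1/k}e^{-pc}.
\]
Also $|e^{zp^2/2}|=e^{\xi_0^2\cos\theta/2h}$. Using (ii) for
$|\theta|\leq2\pi/3$ and (i) elsewhere, we get
\begin{equation}\label{e:Bbound}
|B(z,p)|\leq Cp^{-d-1/k}e^{-(S+\delta\theta^2)/h},\qquad|\theta|\leq\pi .
\end{equation}
For $\theta=\sqrt h\,\vartheta$ with $\vartheta$ bounded, we use (iii) and the
identity
\[
p(x_0-c)-\frac\Sigma{2z}+\frac{zp^2}2
=-\frac Sz-\frac{\xi_0^2}{h}(1-\cos\theta)
\]
to get
\begin{equation}\label{e:Basym}
B(z,p)=p^{-d-1/k}e^{-S/z}\,[a_1\Psi(p)\chi_0(\vartheta)+o(1)].
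\end{equation}

Let $\epsilon\to0$ through positive values, with $m=S/\epsilon+O(1)$ and
$p_\epsilon=\xi_0/\epsilon$. In~(\ref{e:exact}) substitute
$z=\epsilon e^{\sqrt\epsilon\,\tau}$, where $\tau=\tau_1+i\tau_2$. Then
$dp\,d\theta=\xi_0e^{-\sqrt\epsilon\,\tau_1}d^2\tau$, and
\begin{equation}\label{e:scaled}
\nu_{2m}\epsilon^m=O((C\epsilon)^m)
+p_\epsilon^{-d-1/k}e^{-S/\epsilon}\,a_1\Psi(p_\epsilon)\,
\frac{\xi_0}{2\pi}\int H_\epsilon(\tau)\,d^2\tau .
\end{equation}
Here
\[
H_\epsilon(\tau)=\frac{p_\epsilon^{d+1/k}e^{S/\epsilon}}{a_1\Psi(p_\epsilon)}\,
e^{-\sqrt\epsilon\,\tau_1}\Big(\frac\epsilon z\Big)^mB(z,p)
\]
on the domain of integration, and $H_\epsilon=0$ outside it.
By~(\ref{e:Basym}), $H_\epsilon(\tau)\to e^{-S\tau^2/2}\chi_0(\tau_2)$
pointwise. By~(\ref{e:Bbound}), with $s=\sqrt\epsilon\,\tau_1$,
\[
|H_\epsilon|\leq C\exp\Big[C|s|-\frac S\epsilon(s+e^{-s}-1)
-\delta e^{-s}\tau_2^2\Big].
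\]
We have $s+e^{-s}-1\geq\frac13\min(s^2,|s|)$. Using also
$\tau_2^2\leq\pi^2/\epsilon$ when $s>1$, we conclude that
\begin{equation}\label{e:dom}
|H_\epsilon(\tau)|\leq Ce^{-\delta(|\tau_1|+\tau_2^2)}.
\end{equation}
So dominated convergence applies. The integral of $e^{-S\tau^2/2}$ over
$\tau_1$ is $\sqrt{2\pi/S}$, and the remaining integral is~(\ref{e:G}). Hence
\[
\nu_{2m}\epsilon^m\sim\frac{a_1G}{\sqrt S}\,
p_\epsilon^{-d-1/k}\,\Psi(p_\epsilon)\,e^{-S/\epsilon}.
\]
Setting $\epsilon=S/m$ and using
$(m+\alpha)!\sim\sqrt{2\pi}\,m^{m-d-1/k}e^{-m}$ completes the proof. \qed

\subsection{The exponentially small correction}
To prove Theorem~\ref{t:rem} we compare both the truncated series and the true
eigenvalue with $\nu_*=\nu[A(\epsilon,p_\epsilon)]$.

\smallskip\noindent\emph{The truncated series.}
We have
$\nu_*=\nu[A(\epsilon,p_0)]+\int_{p_0}^{p_\epsilon}B(\epsilon,p)\,dp$. By
Cauchy's formula, the mean of $B(z,p)/(1-\epsilon/z)$ over $|z|=h$ is
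$B(\epsilon,p)$ for $p<p_\epsilon$ and zero for $p>p_\epsilon$. Subtracting the
first $m$ terms by means of~(\ref{e:exact}) gives
\[
\nu_*-\sum_{n<m}\nu_{2n}\epsilon^n=O((C\epsilon)^m)
+\int_{p_0}^\infty dp\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,
B(z,p)\,\frac{(\epsilon/z)^m}{1-\epsilon/z},
\]
where the first term is the Taylor remainder of $\nu[A(\epsilon,p_0)]$. This
is~(\ref{e:scaled}) with an extra factor $(1-e^{-\sqrt\epsilon\,\tau})^{-1}$ in
the integrand. After multiplication by $\sqrt\epsilon$, that factor tends to
$1/\tau$ and is bounded by $C(1+1/|\tau|)$, which is locally integrable in the
plane. By~(\ref{e:dom}) we can pass to the limit. The limiting integrand
$\tau^{-1}e^{-S\tau^2/2}\chi_0(\tau_2)$ is odd, so
\begin{equation}\label{e:half}
\nu_*-\sum_{n<m}\nu_{2n}\epsilon^n=o(\epsilon^{-1-\alpha}e^{-S/\epsilon}).
\end{equation}

\smallskip\noindent\emph{The true left eigenvector.}
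From here on $h=\epsilon$, $p=p_\epsilon$, $\zeta=1$, $A=A(h,p)$ and
$\nu=\nu(\sigma)$. On $I$ we have $\cL^n1\geq M^n1$, so
$\nu\geq\nu[M]=\nu_0+O(h)$. By the Krein--Rutman theorem~\cite{KR}, a positive
spectral radius of a compact positive operator is an eigenvalue of the adjoint,
with a positive eigenvector. So there is a probability measure $\lambda$ on
$\mathbb R$ with
\begin{equation}\label{e:lambda}
\nu\lambda(\phi)=\int_{-\infty}^cL\phi(y)\,\tilde\Theta(y)\,dy
\end{equation}
for bounded Borel $\phi$, where $\tilde\Theta$ is the convolution of $\lambda$
with the Gaussian of variance $h$. Both $\lambda$ and $\tilde\Theta$ are even.

To bound their tails, fix $\kappa>1$ and let
$\lambda_i=\int\min(e^{(\xi_ix-K_i)/h},\kappa)\,d\lambda(x)$. By~(\ref{e:K}) the
region $x\leq1$ contributes at most $1$. In~(\ref{e:lambda}) a point $x>1$
arises as $\gamma(y)$ with $y>1$, and has weight $\gamma'(y)\leq1/\Lambda$.
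Concavity and~(\ref{e:path}) give
\[
\xi_{i-1}\gamma(y)-K_{i-1}\leq\xi_iy-\xi_i^2/2-K_i .
\]
Jensen's inequality for the Gaussian average then yields
$\lambda_{i-1}\leq1+\lambda_i/(\Lambda\nu)$. Since $\lambda_i\leq\kappa$ and
$\Lambda\nu\geq3/2$, it follows that $\lambda_0\leq3$. Letting
$\kappa\to\infty$, we obtain
\begin{equation}\label{e:tail}
\int e^{p|y|}\,\tilde\Theta(y)\,dy\leq Ce^{pc-S/h}.
\end{equation}
So the mass of $\tilde\Theta$ in $|y|>R_1$ is $O(e^{-(S+\delta)/h})$.
By~(\ref{e:lambda}) the same holds for the mass of $\lambda$ outside $I$.

Let $\lambda_I$ be the restriction of $\lambda$ to $I$, which is a bounded
functional on $\cB$, and let $\Theta$ be its Gaussian convolution.
Applying~(\ref{e:lambda}) to $1_I\phi$ gives, for $\phi\in\cB$,
\begin{equation}\label{e:almost}
\nu\lambda_I(\phi)=\int_{-R_1}^cL\phi(y)\,\Theta(y)\,dy
+O(e^{-(S+\delta)/h})\|\phi\| .
\end{equation}
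Restricting the noise to $|\eta|\leq t$ changes $\Theta$ by at most
$h^{-1/2}e^{-t^2/2h}$, and turns the integral into $\lambda_I(M\phi)$. Now
$t^2/2h=pb^2/4\xi_0$ and $S/h\geq p\xi_0/2$. So (\ref{e:xi0}) and
Lemma~\ref{l:cut} give
\[
\|\lambda_I\circ(A-\nu)\|=O(e^{-(b/4+\delta)p}).
\]
Since $\nu\geq\nu_0-o(1)$, the operator $A-\nu$ has a uniformly bounded inverse
on the kernel of $\ell[A]$. Let $\rho=\rho[A]$, which is real and close to
$\rho_0$ on $I$. Rescale $\lambda_I$ and $\Theta$, by a factor bounded above and
below, so that $\lambda_I(\rho)=1$. Then
$\|\lambda_I-\ell[A]\|=O(e^{-(b/4+\delta)p})$. By~(\ref{e:swap}),
Lemma~\ref{l:mom}(iii) holds for $\lambda_I$, with $\vartheta=0$.

Put $N(y)=e^{p(y-c)}\Theta(y)$. With $P=p(1+i\sqrt h\,u)$, its Fourier
transform is
\begin{align*}
\hat N(u)&=\int e^{i\xi_0u(y-c)/\sqrt h}N(y)\,dy
=e^{-Pc+hP^2/2}\lambda_I(e_P)\\
&=p^{-d}e^{-S/h}\,[\Psi(p)\chi_0(u)+o(1)].
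\end{align*}
Positivity of $\lambda_I$ gives $|\hat N(u)|\leq e^{-\xi_0^2u^2/2}\hat N(0)$.
We can therefore invert the transform and pass to the limit. With
\[
N_0=\frac G{\sqrt{2\pi h}}\,p^{-d}\,\Psi(p)\,e^{-S/h},
\]
we find that $|N|\leq CN_0$ and $|N'|\leq CN_0/\sqrt h$ everywhere, and that
$N(y)\sim N_0$ for $y-c=O(h)$. The integral $\PV\int N(y)(s-y)^{-1}dy$ is
obtained by inserting $i\pi\,\mathrm{sgn}\,u$ in the inversion formula. It is
thus $O(N_0)$ everywhere, and $o(N_0)$ for $s-c=O(h)$ because $\chi_0$ is even.

\smallskip\noindent\emph{The true eigenvalue.}
The function $A\rho$ is the Gaussian convolution of the entire function
$A(0,p)\rho$. Taking $\phi=\rho$ in~(\ref{e:almost}) gives
\[
\nu-\nu_*=\int\big[1_{(-R_1,c)}L\rho-A(0,p)\rho\big](y)\,\Theta(y)\,dy
+O(e^{-(S+\delta)/h}).
\]
Write both functions in the bracket as integrals over $\cC$. The part coming
from the circle $|s|=R$ is at most $Cp\,e^{p(|y|-R_1)}+C1_{y>c}$ in modulus.
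By~(\ref{e:tail}) and the bound on $N$ it contributes $O(N_0/p)$. In the part
coming from the cut we may replace $-R_1$ by $-\infty$, again
by~(\ref{e:tail}). The kernel of $A(0,p)$ on the cut is
$(1-e^{-p(s-y)})/(s-y)$, so this part equals
\[
\int_c^RD\rho(s)\Big[\PV\int_c^\infty\frac{e^{-p(y-c)}N(y)}{y-s}\,dy
+e^{-p(s-c)}\,\PV\int\frac{N(y)}{s-y}\,dy\Big]ds .
\]
By~(\ref{e:jump}) the second term contributes $o(p^{-1/k}N_0)$. In the first,
put $s=c+s'/p$ and $y=c+y'/p$. The bounds on $N$ and $N'$ show that the inner
integral is at most $CN_0(1+|\ln s'|)$ for $s'\leq1$, and at most $CN_0/s'$ for
$s'\geq1$. Dominated convergence and the Mellin transform of the exponential
integral,
\[
\int_0^\infty s^{1/k-1}\,\PV\int_0^\infty\frac{e^{-y}}{y-s}\,dy\,ds
=\pi\cot(\pi/k)\,\Gamma(1/k),
\]
now give
\[
\nu-\nu_*=p^{-1/k}N_0\,[\pi\cot(\pi/k)\,a_1+o(1)].
\]
By~(\ref{e:Phi}), $a_1p^{-1/k}N_0=(S/h)^{1+\alpha}e^{-S/h}\Phi(S/h)$.
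Adding~(\ref{e:half}) completes the proof. \qed

\subsection{The noise dimension and the published fits}
Dettmann and Howard~\cite{DH} reported that $\alpha$ oscillates as the map is
made higher. They asked for its limits as the height or the order tends to
infinity.

\begin{corollary}
We have $\alpha\to-1/2-1/k$ as $c\to\infty$ at fixed $k$, and $\alpha\to-1/2$ as
$k\to\infty$ at fixed $c$. For every $k\geq2$, $\alpha$ is strictly increasing
in $c$ on $c\geq3/2$.
\end{corollary}

\begin{proof}
In both limits $d\to0$, by~(\ref{e:dbound}). For monotonicity, follow a
periodic orbit $(z_n)$ of $f$ as $a$ varies, and put $u_n=a\,\partial_a|z_n|$.
Differentiating $|z_n|^k=1-(1+z_{n+1})/a$ gives
\[
u_n=w(z_{n+1})\,[1+z_{n+1}-u_{n+1}\,\mathrm{sgn}\,z_{n+1}].
\]
For $c\geq3/2$ we have $w\leq(2/k)5^{-1/k}<1/2$ on $[-1,1]$. Each step of the
recurrence is then a contraction which maps $[0,1]$ into itself, so its unique
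periodic solution is nonnegative. Every weight
$\Lambda/|f'(z_n)|=|z_n|^{1-k}$ is therefore nonincreasing in $c$. By the
periodic orbit formula for the leading eigenvalue~\cite{PP}, so is
\[
\Lambda\nu_0=\lim_{n\to\infty}
\Big(\sum_{f^n(z)=z}\frac{\Lambda^n}{|(f^n)'(z)|}\Big)^{1/n}.
\]
Since $\ln\Lambda$ increases strictly, $d$ decreases strictly.
\end{proof}

The range $c\geq3/2$ consists of the map of Ref.~\cite{D} and all higher ones.
The oscillations reported there thus belong to the fitted exponent and not to
the true one. The fits of Ref.~\cite{DH} used $6\leq m\leq24$, which is less
than one period of $\Phi$.

We finish by substituting the numbers published in Ref.~\cite{D}. Our theorems
give no rate of convergence, so these comparisons are only indicative. With
$k=4$, $\Lambda=10$ and $\nu_0=0.371111$ we get $d=0.5695$, which is the value
of $D_{-\infty}$ tabulated there, and
\[
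\alpha=-1.3195 .
\]
This excludes the suggested value $-1-D_\infty=-1.2957$. The fit for
$m\leq32$ gave $-1.290$; a relative correction of order $1/m$ to the late terms
would be enough to account for the difference. The bound~(\ref{e:ratio}) on
$|c_1|/c_0$ is about $0.024$, and the fitted ratio was $0.021$.

Dettmann also found the true eigenvalue to lie above the resummed series, by
roughly $0.09\exp(-\sigma_0^2/\sigma^2)$. Theorem~\ref{t:rem} gives this sign
and exponent for the truncated series. With his fitted $c_0=0.0455$ and
$\alpha$, its prefactor $\pi c_0(\sigma_0^2/\sigma^2)^{1+\alpha}$ is about
$0.10$ at $\sigma=0.1$.

\section{Conclusion}
For the maps $c-(c+1)|x|^k$, the late terms of the weak noise expansion have the
form conjectured in Ref.~\cite{D}, and none of the parameters needs to be
fitted. The noise dimension is determined by the order of the critical point
and the local dimension at the edge of the repeller. The latter requires only
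the deterministic escape rate and one multiplier. The function $\Phi$ which
modulates the late terms also gives the leading exponentially small correction
to the eigenvalue when $k>2$.

We have not obtained the corrections to Theorem~\ref{t:late}, which a close
comparison at accessible orders would need, or the leading remainder for $k=2$.
We have not addressed Borel summability. For more general maps the most
probable path may end on another periodic orbit, or compete with complex paths.
When a single real path dominates we expect~(\ref{e:alpha}) to hold with the
local dimension at its end point in place of $D_{-\infty}$, but this is a
conjecture.

\end{document}
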